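\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,thmtools,thm-restate}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tO}{\widetilde{O}}

\title{Subquadratic Simulated Annealing for Ising Models\\ of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note approximates the partition function of an Ising model with $n$ vertices and $m$ edges, to relative error $\eps$, in time $\tO((n+m)\sqrt n/\eps)$.
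The couplings at each vertex must have total strength at most an absolute constant, but the degrees, signs, and external fields are arbitrary.
When the degree bound is at least a large multiple of $\log(n/\eps)$, almost the same running time holds up to the tree uniqueness threshold.
To our knowledge, these are the first subquadratic bounds for the model whose exponent does not depend on the degree.
\end{abstract}

\section{Introduction}

For many spin systems, drawing a sample takes nearly linear time, while estimating the partition function takes quadratic time.
The extra factor comes from the reduction between the two tasks~\cite{JVV86}.
Its most efficient form, simulated annealing~\cite{SVV09,Hub15,Kol18}, consumes about $n$ samples on a system with $n$ sites.
Guo, Liu, Yang, Yin, and Zhang~\cite{GLYYZ26} recently showed that the best known sample bound can be attained with all temperatures fixed in advance.
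They also showed that, for a wide range of parameters, no algorithm that sees only the energies of independent samples does better.
A faster counting algorithm therefore has to use more of the model.

We study the Ising model on $V=\{1,\ldots,n\}$.
It is given by a real symmetric matrix $J$ of \emph{couplings} with zero diagonal and a vector $h\in\R^V$ of \emph{external fields}.
The \emph{edges} are the $m$ pairs $\{u,v\}$ with $J_{uv}\ne0$.
For $\sigma\in\{-1,1\}^V$ and $\beta\in[0,1]$, let
\[
 H(\sigma)=\tfrac12\sigma^{\mathsf T}J\sigma,\qquad
 Z(\beta)=\sum_{\sigma}e^{\beta H(\sigma)+\langle h,\sigma\rangle},\qquad
 \mu_\beta(\sigma)=\frac{e^{\beta H(\sigma)+\langle h,\sigma\rangle}}{Z(\beta)}.
\]
Every two-spin system with positive weights can be written in this form.

\begin{definition}[Counting task]\label{def:task}
Given the list of nonzero couplings, the fields, and $\eps\in(0,1/2)$, output $\widehat Z$ such that $|\widehat Z-Z(1)|\le\eps Z(1)$ with probability at least $3/4$.
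\end{definition}

Running time counts operations on real numbers: arithmetic, comparisons, elementary functions, and uniform random draws each have unit cost.
The notation $\tO(\cdot)$ hides powers of $\log(n/\eps)$, and $\log$ is the natural logarithm.
The strength of the interaction is measured by
\[
 \kappa_1=\max_v\sum_u|J_{uv}|,\qquad \kappa_2=\max_v\sum_uJ_{uv}^2.
\]

When $\kappa_1\le1-\delta$, the Glauber dynamics mixes after logarithmically many sweeps~\cite{DGJ08}, and annealing takes time $\tO((n+m)n\eps^{-2})$.
Correlation decay~\cite{Wei06,SST14} gives deterministic algorithms whose exponent grows with the maximum degree $\Delta$.
Yin and Zhang~\cite{YZ26} recently obtained deterministic polynomial-time algorithms whose exponents are independent of $\Delta$.
Subquadratic counting was initiated by Anand, Feng, Freifeld, Guo, and Wang~\cite{AFFGW25}.
Chen, Chen, Liu, and Zhang~\cite{CCLZ26} extended it to many bounded-degree models, including the Ising model with uniform coupling $J_0$ satisfying $|e^{2J_0}-1|\le1/(2\Delta)$.
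Their running times have the form $\tO(n^{2-x})$, where $x$ depends on $\Delta$.
For instance, their general reduction for two-spin systems with uniqueness gap $\delta$ has $x=\log\frac1{1-\delta}\big/\log\frac{\Delta}{1-\delta}$, which tends to zero as $\Delta$ grows.
These results leave open whether a fixed power of $n$ can be saved when the degree is large.
We show that a factor of $\sqrt n$ can be saved, together with a factor of $1/\eps$.

\begin{restatable}[High temperature]{theorem}{hightemp}\label{thm:high}
If $\kappa_1\le1/300$, then the counting task can be solved in time $\tO\bigl((n+m)\sqrt n/\eps\bigr)$.
\end{restatable}

We have not optimized the constant $1/300$.
When the interaction at each vertex is spread over many edges, it can be replaced by any constant below $1$.

\begin{restatable}[Up to the threshold]{theorem}{threshold}\label{thm:threshold}
For all $\delta,\gamma\in(0,1)$ there is $c>0$ with the following property.
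If $\kappa_1\le1-\delta$ and $\kappa_2\le c/\log(n/\eps)$, then the counting task can be solved in time $O_{\delta,\gamma}\bigl((n+m)\sqrt n\,\eps^{-1}(n/\eps)^\gamma\bigr)$.
\end{restatable}

Table~\ref{tab:results} places the two theorems next to the earlier randomized algorithms.

\begin{table}[ht]
\centering\small
\caption{Comparison of Regimes and Running Times}\label{tab:results}
\begin{tabular}{ccc}
\toprule
Result & Regime & Time\\
\midrule
\cite{SVV09,Hub15,Kol18,GLYYZ26} & $\kappa_1\le1-\delta$ & $\tO((n+m)n\eps^{-2})$\\
\cite{CCLZ26} & $\Delta,\eps$ fixed, $|e^{2J_0}-1|\le1/(2\Delta)$ & $\tO(n^{2-x})$, $x$ depends on $\Delta$\\
Theorem~\ref{thm:high} & $\kappa_1\le1/300$ & $\tO((n+m)\sqrt n\,\eps^{-1})$\\
Theorem~\ref{thm:threshold} & $\kappa_1\le1-\delta$, $\kappa_2\le c/\log(n/\eps)$ & $O((n+m)\sqrt n\,\eps^{-1}(n/\eps)^\gamma)$\\
\bottomrule
\end{tabular}
\end{table}

Our approach resembles the idea of~\cite{GLYYZ26}, which goes back to~\cite{FGYZ21}: fix the schedule in advance and bound the variance of the whole estimator at once.
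With a fixed schedule, the estimator is a single function of the sampler's random seeds.
We make this function a polynomial and choose the seeds so that its large Fourier modes cancel.
With $N$ runs, treating each vertex separately would give error about $1/N$ per vertex and $n/N$ in total, which saves no power of $n$.
Treating the whole sum gives about $\sqrt n/N$.

The variance bound does not depend on the model.
Let $\T$ be the unit circle, and write a Laurent polynomial in $D$ variables as $f(z)=\sum_{k\in\Z^D}\hat f(k)z^k$.
Its mean over $\T^D$ is $\hat f(0)$, and its \emph{degree} is the largest $\|k\|_1$ with $\hat f(k)\ne0$.
A \emph{majorant} of $f$ is a Laurent polynomial $f^+$ with $\hat f^+(k)\ge|\hat f(k)|$ for all $k$.
A \emph{circuit} computes a polynomial from the $z_i$, the $z_i^{-1}$, and constants, using additions and multiplications.

\begin{restatable}[Variance bound]{theorem}{variancebound}\label{thm:variance}
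Let $f$ be a Laurent polynomial in $D$ variables, and let $f^+$ be a majorant of degree at most $d$, where $d\ge1$.
Suppose that both are given by circuits of size at most $K$, and that we know $B\ge1$ with
\[
 \sum_k|k_i|\,\hat f^+(k)\le B\qquad\text{for every }i.
\]
For $\eps\in(0,1)$, one can estimate $\hat f(0)$ within additive error $\eps$, with probability at least $9/10$, in time $O\bigl((K+D)B\sqrt D\,\eps^{-1}d^3\log^2(2D)\bigr)$.
\end{restatable}

Several ingredients are classical.
We use randomly shifted lattice rules~\cite{CP76}, and our construction is a parallel variant of the component-by-component method~\cite{SR02}.
Deriving dimension-free quadrature bounds from analyticity is standard for parametric differential equations~\cite{CDS11,KSS12}, and structured seeds have been used to drive Markov chains~\cite{OT05}.
The exponent $3/2$ was previously obtained for counting spanning trees~\cite{LPY25}, by linear-algebraic methods.
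What we add is a nearly linear-time test of a lattice rule at all coordinates simultaneously, and an analytic substitute for the discrete Glauber update.

As an application, take a graph of maximum degree at most $\Delta$ in which every edge satisfies the tree uniqueness condition $(\Delta-1)\tanh|J_{uv}|\le1-\delta$.
Beyond this threshold, approximate counting is NP-hard for every fixed $\Delta\ge3$~\cite{SS14}.
For large $\Delta$, the condition gives $\kappa_1\le1-\delta/2$ and $\kappa_2\le1/\Delta$.
Hence, for fixed $\delta$ and $\eps$ and for $\omega(\log n)\le\Delta\le n^{o(1)}$, Theorem~\ref{thm:threshold} gives time $n^{3/2+o(1)}$.
Our results do not cover every case.
For degrees below a multiple of $\log(n/\eps)$ we reach only the regime of Theorem~\ref{thm:high}, and for small fixed $\Delta$ the earlier algorithms can be faster.
We also do not treat hard constraints, such as those of the hard-core model.

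\section{Proof of the Variance Bound}

This section proves Theorem~\ref{thm:variance} by averaging $f$ over a shifted lattice.

\variancebound*

Fix a prime $N>d$ and put $\omega=e^{2\pi\mathrm i/N}$.
For $g\in\Z_N^D$, let $L(g)=\{k\in\Z^D:\langle k,g\rangle\equiv0\pmod N\}$.
For $s\in\T^D$, orthogonality of characters gives
\begin{equation}\label{eq:lattice}
 I_g[f](s):=\frac1N\sum_{j=0}^{N-1}f(s_1\omega^{jg_1},\ldots,s_D\omega^{jg_D})=\sum_{k\in L(g)}\hat f(k)s^k.
\end{equation}
For uniform $s$, this has mean $\hat f(0)$ and variance $\sum_{k\in L(g)\setminus\{0\}}|\hat f(k)|^2$.
A uniformly random $g$ gives only the Monte Carlo variance on average, because each large coefficient survives with probability $1/N$.
We detect the coordinates involved in such coefficients and draw them again.

Define the \emph{load} of coordinate $i$ and, for a sign vector $\tau\in\{-1,1\}^D$, a statistic for it:
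\[
 \Lambda_i(g)=\sum_{k\in L(g)}k_i^2\,\hat f^+(k),\qquad
 Y_i(g,\tau)=\tau_i\sum_{k\in L(g)}k_i\langle k,\tau\rangle\,\hat f^+(k).
\]
This is the diagonal estimator of~\cite{BKS07}, applied to the matrix $\sum_{k\in L(g)}\hat f^+(k)kk^{\mathsf T}$.

\begin{algorithm}[ht]
\caption{Estimation of a constant coefficient}\label{alg:lattice}
\KwIn{Circuits for $f$ and $f^+$, and the parameters $d$, $B$, $\eps$.}
\KwOut{An estimate of $\hat f(0)$.}
Choose a prime $N$ between $60dB\sqrt D/\eps$ and $120dB\sqrt D/\eps$\;
Set $q\gets\lceil\log_4(40D)\rceil$ and $M\gets\lceil8d^2\log(80Dq)\rceil$, and mark all coordinates active\;
\For{each of $q$ rounds}{
 Draw a fresh uniform $g_i\in\Z_N$ for every active $i$\;
 Let $\widehat\Lambda_i$ be the average of $Y_i(g,\tau)$ over $M$ fresh uniform sign vectors $\tau$\;
 Freeze every active $i$ with $\widehat\Lambda_i\le6dB/N$\;
}
Draw $s$ uniformly from $\T^D$\;
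\Return{$I_g[f](s)$}\;
\end{algorithm}

\begin{lemma}\label{lem:load}
For fixed $g$ and uniform $\tau$, we have $\E Y_i(g,\tau)=\Lambda_i(g)$ and $|Y_i(g,\tau)|\le d\Lambda_i(g)$.
Given $g$ and $\tau$, all $D$ values $Y_i(g,\tau)$ can be computed in time $O(N(K+D))$.
\end{lemma}
\begin{proof}
The mean follows from $\E[\tau_i\langle k,\tau\rangle]=k_i$.
The upper bound follows from $|\langle k,\tau\rangle|\le d$, $|k_i|\le k_i^2$, and $\hat f^+(k)\ge0$.

Let $\Theta_i=z_i\,\partial/\partial z_i$, so that $\Theta_iz^k=k_iz^k$.
Differentiating gate by gate gives a circuit of size $O(K+D)$ for $p=\sum_j\tau_j\Theta_jf^+$.
By the Baur--Strassen theorem~\cite{BS83}, all first partial derivatives of a circuit can be evaluated with a constant-factor overhead.
So all the $\Theta_ip$ can be evaluated at one point in time $O(K+D)$.
By~\eqref{eq:lattice}, $Y_i(g,\tau)=\tau_i\,I_g[\Theta_ip](1,\ldots,1)$, which needs $N$ such points.
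\end{proof}

\begin{lemma}\label{lem:freeze}
With probability at least $19/20$, Algorithm~\ref{alg:lattice} freezes every coordinate, and each coordinate has load at most $12dB/N$ in the round in which it is frozen.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:load} and Hoeffding's inequality, a given estimate violates $|\widehat\Lambda_i-\Lambda_i|\le\Lambda_i/2$ with probability at most $2e^{-M/(8d^2)}\le1/(40Dq)$.
Hence all estimates are accurate in this sense with probability at least $39/40$.

Suppose that $i$ is active in some round, and condition on the past and on the other coordinates of $g$.
Every $k$ contributing to $\Lambda_i$ has $0<|k_i|\le d<N$, so it lies in $L(g)$ with probability exactly $1/N$.
Thus $\E\Lambda_i\le dB/N$, and $\Lambda_i>4dB/N$ with probability at most $1/4$.
The probability that some coordinate is active with load above $4dB/N$ in all $q$ rounds is at most $D4^{-q}\le1/40$.

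When the estimates are accurate, an active coordinate of load at most $4dB/N$ is frozen, and one of load above $12dB/N$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Condition on the event of Lemma~\ref{lem:freeze}, and let $g$ be the final vector.
Assign each nonzero $k\in L(g)$ to a coordinate $i$ that was frozen last among those with $k_i\ne0$, breaking ties arbitrarily.
In the round in which $i$ was frozen, all coordinates in the support of $k$ already had their final values.
So $k$ contributed $k_i^2\hat f^+(k)\ge|\hat f(k)|$ to the load of $i$ in that round.
Therefore
\[
 \sum_{k\in L(g)\setminus\{0\}}|\hat f(k)|^2
 \le\sum_{i=1}^D\Bigl(\sum_{k\text{ assigned to }i}|\hat f(k)|\Bigr)^2
 \le D\Bigl(\frac{12dB}{N}\Bigr)^2\le\frac{\eps^2}{25}.
\]
The shift $s$ is independent of $g$, so Chebyshev's inequality bounds the probability of an error above $\eps$ by $1/25$.
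The total failure probability is at most $1/20+1/25<1/10$.
By Lemma~\ref{lem:load}, the running time is $O(qMN(K+D))$, which is the stated bound.
\end{proof}

\section{Proofs of the Counting Bounds}

\subsection{An Analytic Annealing Estimator}

We use the logarithmic form of the annealing product, known as thermodynamic integration~\cite{GM98}:
\begin{equation}\label{eq:thermo}
 \log Z(1)=\sum_v\log(2\cosh h_v)+\int_0^1\E_{\mu_\beta}[H]\,\mathrm d\beta.
\end{equation}
Our aim is to approximate the integral by the constant coefficient of a polynomial that satisfies the hypotheses of Theorem~\ref{thm:variance}.
We first unroll the Glauber dynamics, then replace its spins by complex variables, and finally truncate the resulting power series.
Throughout, $\alpha<1$ is a constant with $\kappa_1\le\alpha$.Run $T$ sweeps of the Glauber dynamics, updating the vertices in the order $1,\ldots,n$ in each sweep.
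A vertex that has not yet been updated is read as $0$.
Number the updates $i=1,\ldots,D$, where $D=nT$.
If update $i$ takes place at $v$, write $h_i$ for $h_v$, and set $W_{ij}=J_{uv}$ whenever $j$ is the latest earlier update at a neighbor $u$ of $v$.
All other entries of $W$ are zero.
The spin $\sigma_i\in\{-1,1\}$ produced by update $i$ then has conditional mean
\[
 r_i=\tanh\Bigl(h_i+\beta\sum_{j<i}W_{ij}\sigma_j\Bigr).
\]
The result of an update is read at most once by each neighbor.
Hence every row and every column of $W$ has $\ell_1$ norm at most $\alpha$, and every row has squared $\ell_2$ norm at most $\kappa_2$.
For $x\in\C^D$, let $H(x)$ denote the quadratic form $H$ applied to the $n$ coordinates from the last sweep.

\begin{lemma}\label{lem:mix}
For $\beta\in[0,1]$, we have $|\E H(\sigma)-\E_{\mu_\beta}[H]|\le n\alpha^T$.
\end{lemma}
\begin{proof}
Run a second copy $\sigma'$ started from $\mu_\beta$, and couple each pair of updates optimally.
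Since $\tanh$ is $1$-Lipschitz, the expected difference $\E|\sigma_i-\sigma_i'|$ is at most $\alpha$ times the largest expected difference among the values read by update $i$.
The initial differences equal $1$, so those produced in sweep $j$ are at most $\alpha^j$ in expectation.
Finally, $|H(\sigma)-H(\sigma')|$ is at most $\alpha$ times the sum of the $n$ final differences.
\end{proof}

A spin is a discontinuous function of its mean and its random seed.
We replace it by a random point on a curve around $\pm1$ that has the same moments.
Define polynomials $c_k$ and a series $X$ by
\[
 \varphi_r(s)=(1-s)^{\frac{1+r}2}(1+s)^{\frac{1-r}2},\qquad
 c_k(r)=-\frac1k[s^{k+1}]\varphi_r(s)^k,\qquad
 X(r,b)=r+\sum_{k\ge1}c_k(r)b^k,
\]
where $[s^j]$ extracts a Taylor coefficient.
The next claim is a form of the classical fact that sweeping a measure onto a level curve of its logarithmic potential preserves its moments~\cite{Ran95}.
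We prove it at the end of this subsection.

\begin{claim}\label{claim:spin}
For complex $r$ with $|r|\le1$, we have $|c_k(r)|\le2\cdot4^k$.
Moreover, let $r\in[-1,1]$ and $R\ge32$.
For every $z\in\T$, the point $Rz+X(r,1/(Rz))$ lies in the disc $|x-r|\le R+1$.
If $G$ is holomorphic near this disc and $z$ is uniform on $\T$, then
\[
 \E\,G\bigl(Rz+X(r,1/(Rz))\bigr)=\frac{1+r}2\,G(1)+\frac{1-r}2\,G(-1).
\]
\end{claim}

For $\beta\in\C$ and $a,b\in\C^D$, consider the recursion
\begin{equation}\label{eq:rec}
 y_i=h_i+\beta\sum_{j<i}W_{ij}x_j,\qquad
 x_i=a_i+X(\tanh y_i,b_i),\qquad
 F(\beta,a,b)=H(x).
\end{equation}
The Glauber dynamics is the special case $a_i=\sigma_i-r_i$ and $b_i=0$.
We will instead take $a_i=Rz_i$ and $b_i=1/(Rz_i)$.

The function $\tanh$ maps the strip $|\operatorname{Im}y|<\pi/4$ into the unit disc.
By Claim~\ref{claim:spin}, $X(\tanh y,b)$ is therefore holomorphic for $y$ in this strip and $|b|<1/4$, and has modulus at most $3$ when $|b|\le1/8$.
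For real $y$, put
\[
 \Psi_y(u,b)=X(\tanh(y+u),b)-\tanh y,\qquad
 \Psi(u,b)=\frac{3}{(1-2u)(1-8b)}-3-5u.
\]
By Cauchy's estimate, the coefficient of $u^jb^k$ in $\Psi_y$ has modulus at most $3\cdot2^j8^k$.
The constant coefficient is $0$, and the coefficient of $u$ is $\tanh'(y)\in(0,1]$.
Consequently,
\begin{equation}\label{eq:dominate}
 \Psi_y\preceq\Psi\qquad\text{for every real }y,
\end{equation}
where $\preceq$ means that each coefficient on the left is bounded in modulus by the one on the right.

Fix constants $U\in(0,1/4]$, $\eta\in(0,1/16]$, $\xi>0$, and $S\ge2$ such that
\begin{equation}\label{eq:const}
 \xi+\alpha\Psi(U,\eta)<U,\qquad \alpha\,\partial_u\Psi(U,\eta)<1.
\end{equation}
They are chosen in the next two subsections.
Until then, implicit constants may depend on $\alpha,U,\eta,\xi,S$.
Set $R=2/\eta$ and $A=\xi/\alpha$, and fix $\zeta>0$ with $(1+\zeta)(\xi+\alpha\Psi(U,\eta))+\zeta\le U$.
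Call $(\beta,a,b)$ \emph{admissible} if
\[
 \operatorname{dist}(\beta,[0,1])\le\zeta,\qquad \|Wa\|_\infty\le\xi,\qquad \|b\|_\infty\le\eta.
\]
This restricts only the combinations $Wa$, so individual coordinates of $a$ may be large.

\begin{lemma}\label{lem:holo}
Near every admissible point, $F$ is well defined and holomorphic.
At such a point, $|F(\beta,a,b)|\le n(\|a\|_\infty+3)^2$.
\end{lemma}
\begin{proof}
Let $\beta_0\in[0,1]$ be closest to $\beta$.
Let $\bar y_i\in\R$ and $\bar x_i=\tanh\bar y_i$ be the values of~\eqref{eq:rec} at $(\beta_0,0,0)$.
The deviations $u_i=y_i-\bar y_i$ satisfy
\[
 u_i=\beta\sum_jW_{ij}\bigl(a_j+\Psi_{\bar y_j}(u_j,b_j)\bigr)+(\beta-\beta_0)\sum_jW_{ij}\bar x_j.
\]
By~\eqref{eq:dominate} and induction, $|u_i|\le(1+\zeta)(\xi+\alpha\Psi(U,\eta))+\zeta\le U$.
So $|\operatorname{Im}y_i|\le1/4$, and every step of~\eqref{eq:rec} is taken in the interior of its domain of holomorphy.
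The bound follows from $|x_i|\le|a_i|+3$ and $\sum_{u,v}|J_{uv}|\le n$.
\end{proof}

Let $t,t'$ be positive integers.
Let $P_\beta(a,b)$ consist of the terms of the Taylor series of $F(\beta,\cdot,\cdot)$ at the origin that have total degree at most $t$ in $a$ and at most $t'$ in $b$.
Define
\[
 f_\beta(z)=P_\beta(Rz,R^{-1}z^{-1}),\qquad \Gamma=\max\{1,R/A\}^t,
\]
where $z^{-1}$ is taken coordinatewise.

\begin{lemma}\label{lem:majorant}
The polynomials $f_\beta$ with $\beta\in[0,1]$ have a common majorant $f^+$ of degree at most $t+t'$, with the following properties:
\begin{enumerate}
 \item $\sum_k\hat f^+(k)=O(n\Gamma)$;
 \item $\sum_k|k_i|\,\hat f^+(k)=O(\Gamma)$ for every $i$;
 \item circuits for $f^+$ and for any given $f_\beta$ can be built in time $(n+m)T\operatorname{poly}(t+t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar y,\bar x$ be the values of~\eqref{eq:rec} at $(\beta,0,0)$, and put $v_i=x_i-\bar x_i$.
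As power series in $(a,b)$ without constant terms,
\begin{equation}\label{eq:dev}
 u_i=\beta\sum_jW_{ij}v_j,\qquad v_i=a_i+\Psi_{\bar y_i}(u_i,b_i).
\end{equation}
Define series with nonnegative coefficients by
\begin{equation}\label{eq:devplus}
 u_i^+=\sum_j|W_{ij}|v_j^+,\qquad v_i^+=a_i+\Psi(u_i^+,b_i),\qquad F^+=H^+(\mathbf 1+v^+),
\end{equation}
where $H^+$ is $H$ with each coupling replaced by its absolute value.
Induction and~\eqref{eq:dominate} give $v_i\preceq v_i^+$, and hence $F(\beta,\cdot,\cdot)\preceq F^+$.

Evaluate~\eqref{eq:devplus} at the point where every $a_i=A$ and every $b_i=\eta$.
Put $A'=A+\Psi(U,\eta)$.
Since $\alpha A'<U$ by~\eqref{eq:const}, induction gives $u_i^+\le U$ and $v_i^+\le A'$.
In particular, the series converge there and $F^+=O(n)$.
Let $\lambda_j=\partial F^+/\partial a_j$ at this point.
The variable $a_j$ enters only additively in $v_j^+$, so the chain rule gives
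\[
 \lambda_j\le(1+A')+\sum_{i>j}\lambda_i\,\partial_u\Psi(U,\eta)\,|W_{ij}|.
\]
The columns of $W$ have $\ell_1$ norm at most $\alpha$.
Backward induction and~\eqref{eq:const} thus give
\[
 \lambda_j\le\frac{1+A'}{1-\alpha\,\partial_u\Psi(U,\eta)}=O(1),\qquad
 \frac{\partial F^+}{\partial b_j}\le\lambda_j\,\partial_b\Psi(U,\eta)=O(1).
\]

Let $P^+$ be the truncation of $F^+$ at the same degrees as $P_\beta$, and let $f^+(z)=P^+(Rz,R^{-1}z^{-1})$.
This is a majorant of $f_\beta$ of degree at most $t+t'$.
A monomial $a^pb^{p'}$ of $P^+$, with multi-indices $p,p'$, contributes to the frequency $k=p-p'$.
Its coefficient is multiplied by $R^{|p|-|p'|}\le\Gamma A^{|p|}\eta^{|p'|}$.
The first property now follows from $F^+=O(n)$.
Since $|k_i|\le p_i+p_i'$, the sum in the second property is at most $\Gamma(A\,\partial F^+/\partial a_i+\eta\,\partial F^+/\partial b_i)=O(\Gamma)$.

For the third property, replace $(a,b)$ by $(sa,s'b)$ and run~\eqref{eq:dev} or~\eqref{eq:devplus} in the ring $\C[s,s']/(s^{t+1},s'^{\,t'+1})$.
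Summing the coefficients of the output gives $P_\beta(a,b)$ or $P^+(a,b)$.
Because $u_i$ has no constant term, we need only the Taylor coefficients of $\Psi_{\bar y_i}$ of degree at most $t+t'$.
These are computed from $\bar x_i$ with $\operatorname{poly}(t+t')$ operations, and each ring operation also has this cost.
Finally, $W$ has $O(mT)$ nonzero entries.
\end{proof}

We next show that $f_\beta$ has nearly the correct mean.
Define
\[
 \rho=\begin{cases}0&\text{if }\alpha R\le\xi/S,\\[2pt]
 4D\exp\bigl(-\xi^2/(4S^2R^2\kappa_2)\bigr)&\text{otherwise.}\end{cases}
\]
If $a_1,\ldots,a_D$ are complex martingale differences with $|a_j|\le R$, then
\begin{equation}\label{eq:azuma}
 \Pr\bigl[\|Wa\|_\infty>\xi/S\bigr]\le\rho.
\end{equation}
In the first case, this holds because $\|Wa\|_\infty\le\alpha R$.
In the second, apply Azuma's inequality to the real and imaginary parts of each of the $D$ coordinates of $Wa$.

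\begin{lemma}\label{lem:bias}
Suppose that $(R+1)\max_{u,v}|J_{uv}|\le\xi/2$.
Then, for every $\beta\in[0,1]$,
\[
 \bigl|\hat f_\beta(0)-\E_{\mu_\beta}[H]\bigr|=O(n)\cdot\bigl(\alpha^T+S^{-t}+2^{-t'}+(D+\Gamma)\rho\bigr).
\]
\end{lemma}
\begin{proof}
We replace the spins one at a time, as in Lindeberg's method.
Run the Glauber dynamics, and independently draw $z$ uniformly from $\T^D$.
For $0\le i\le D$, define the $i$th hybrid by
\[
 (a_j,b_j)=\begin{cases}(\sigma_j-r_j,\,0)&\text{if }j\le i,\\ (Rz_j,\,1/(Rz_j))&\text{if }j>i.\end{cases}
\]
In this hybrid, \eqref{eq:rec} gives $x_j=\sigma_j$ for all $j\le i$.
The $a_j$ are martingale differences bounded by $R$, and this remains true if one of them is set to zero.
Let $F_i$ be the value of $F$ at the $i$th hybrid if that point is admissible, and $0$ otherwise.
By Lemma~\ref{lem:holo}, $|F_i|=O(n)$.

Fix $i\ge1$.
Hybrids $i-1$ and $i$ agree outside coordinate $i$, and their common part is determined by $\sigma_1,\ldots,\sigma_{i-1}$ and $z_{i+1},\ldots,z_D$.
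Condition on these variables, which also fixes $r_i$.
Let $a'$ be the common vector $a$ with its $i$th coordinate set to zero.
By~\eqref{eq:azuma}, we have $\|Wa'\|_\infty\le\xi/2$ except with probability $\rho$.

Assume that this inequality holds.
By the hypothesis on $J$, every choice of $|a_i|\le R+1$ and $|b_i|\le\eta$ gives an admissible point.
Let $G(x)$ be the value of $F$ at $(a_i,b_i)=(x-r_i,0)$.
By Lemma~\ref{lem:holo}, $G$ is holomorphic near the disc $|x-r_i|\le R+1$.
The rest of the recursion depends on $(a_i,b_i)$ only through $x_i$, so
\[
 F_i=G(\sigma_i),\qquad F_{i-1}=G\bigl(Rz_i+X(r_i,1/(Rz_i))\bigr).
\]
By Claim~\ref{claim:spin}, these have the same conditional mean.
It follows that $|\E F_i-\E F_{i-1}|=O(n\rho)$.
Also, $F_D=H(\sigma)$ except with probability $\rho$.
Summing over $i$ and applying Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:hybrid}
 |\E F_0-\E_{\mu_\beta}[H]|=O(n)\cdot(\alpha^T+D\rho).
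\end{equation}

It remains to compare $F_0$ with $f_\beta(z)$.
Let $(a,b)=(Rz,R^{-1}z^{-1})$ and suppose that $\|Wa\|_\infty\le\xi/S$.
Then $(\beta,sa,s'b)$ is admissible for all $|s|\le S$ and $|s'|\le2$, and $|F|=O(n)$ at these points.
By Cauchy's estimate, the coefficient of $s^js'^{\,j'}$ in $F(\beta,sa,s'b)$ is $O(nS^{-j}2^{-j'})$.
The sum of all these coefficients is $F_0$, and the sum over $j\le t$ and $j'\le t'$ is $f_\beta(z)$.
Hence $|F_0-f_\beta(z)|=O(n)(S^{-t}+2^{-t'})$.
The remaining event has probability at most $\rho$, and on it $|F_0-f_\beta(z)|=O(n\Gamma)$ by Lemma~\ref{lem:majorant}.
Taking expectations and using~\eqref{eq:hybrid} completes the proof.
\end{proof}

We now fix
\begin{equation}\label{eq:params}
 T=O(\log(n/\eps)),\qquad t=\log_S(n/\eps)+O(1),\qquad t'=O(\log(n/\eps)),
\end{equation}
large enough that the first three terms in Lemma~\ref{lem:bias} contribute at most $\eps/16$ in total.
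In particular, $\Gamma\le(n/\eps)^{O(1)}$.

The cooling schedule is Fej\'er's quadrature rule~\cite{Fej33}.
It has nodes $\beta_j=\frac12\bigl(1+\cos\frac{(2j-1)\pi}{2\ell}\bigr)$ for $1\le j\le\ell$ and explicit positive weights $w_j$ with sum $1$.
It integrates polynomials of degree less than $\ell$ exactly over $[0,1]$.
By Bernstein's theorem~\cite[Theorem~8.2]{Tre13}, a function that is holomorphic and bounded by $M$ within distance $\zeta$ of $[0,1]$ is uniformly within $O(Me^{-\Omega(\ell)})$ of such a polynomial on $[0,1]$.
The quadrature error for this function is therefore $O(Me^{-\Omega(\ell)})$.

\begin{algorithm}[ht]
\caption{Estimation of the Ising partition function}\label{alg:ising}
\KwIn{Couplings $J$, fields $h$, and $\eps\in(0,1/2)$.}
\KwOut{An estimate of $Z(1)$.}
Fix $T,t,t'$ as in~\eqref{eq:params}, and a schedule $(\beta_j,w_j)_{j\le\ell}$ with $\ell=\Theta(\log(n/\eps))$\;
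Build circuits for $f=\sum_{j=1}^\ell w_jf_{\beta_j}$ and for $f^+$\;
Run Algorithm~\ref{alg:lattice} with $d=t+t'$, $B=\Theta(\Gamma)$, and error $\eps/4$\;
Let $Y$ be the real part of its output\;
\Return{$e^Y\prod_v2\cosh h_v$}\;
\end{algorithm}

\begin{proposition}\label{prop:main}
There is a constant $c_1>0$ with the following property.
If $\kappa_1\le\alpha$, $(R+1)\max_{u,v}|J_{uv}|\le\xi/2$, and $n(D+\Gamma)\rho\le c_1\eps$, then Algorithm~\ref{alg:ising} solves the counting task in time $\tO((n+m)\Gamma\sqrt n/\eps)$.
\end{proposition}
\begin{proof}
Let $\phi(\beta)=\hat f_\beta(0)$.
For small $c_1$, Lemma~\ref{lem:bias} gives $|\phi(\beta)-\E_{\mu_\beta}[H]|\le\eps/8$ on $[0,1]$.

Now let $\beta$ be any complex number within distance $\zeta$ of $[0,1]$.
The point $(\beta,sAz,s'\eta z^{-1})$ is admissible whenever $z\in\T^D$ and $|s|,|s'|\le1$.
So $\phi$ is holomorphic there.
Cauchy's estimate in $(s,s')$ shows that each of the $(t+1)(t'+1)$ bihomogeneous parts of $P_\beta$ is $O(n)$ at $(Az,\eta z^{-1})$.
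Each is then $O(n\Gamma)$ at $(Rz,R^{-1}z^{-1})$.
Thus $|\phi(\beta)|\le(n/\eps)^{O(1)}$, and a suitable $\ell=O(\log(n/\eps))$ gives
\[
 \Bigl|\hat f(0)-\int_0^1\phi(\beta)\,\mathrm d\beta\Bigr|\le\frac\eps8.
\]

The weights are positive and sum to $1$, so $f^+$ is a majorant of the whole estimator $f$.
By Lemma~\ref{lem:majorant}, Theorem~\ref{thm:variance} applies with $K=\tO(n+m)$, $D=\tO(n)$, $d=O(\log(n/\eps))$, and $B=O(\Gamma)$.
This gives the running time, and $|Y-\hat f(0)|\le\eps/4$ with probability at least $9/10$.
By~\eqref{eq:thermo}, the logarithm of the output is then within $\eps/2$ of $\log Z(1)$.
This implies relative error at most $\eps$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:spin}]
We have $\varphi_r(s)=\sqrt{1-s^2}\,\exp(-r\operatorname{artanh}s)$.
For $|s|=1/2$ and $|r|\le1$, this gives $|\varphi_r(s)|\le\frac{\sqrt5}2\cdot\sqrt3<2$.
Cauchy's estimate yields $|c_k(r)|\le2^{k+1}2^k=2\cdot4^k$.
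For $|b|\le1/32$, it follows that $|X(r,b)-r|\le2/7$, which proves the statement about the disc.

Now let $r\in[-1,1]$.
The map $w(x)=x\varphi_r(1/x)=x-r+O(1/x)$ is conformal near infinity, with inverse $x(w)=w+r+O(1/w)$.
Integrating over large contours, the coefficient of $w^{-k}$ in $x(w)$ for $k\ge1$ is
\[
 \frac1{2\pi\mathrm i}\oint x(w)w^{k-1}\,\mathrm dw=-\frac1{2\pi\mathrm ik}\oint w(x)^k\,\mathrm dx=c_k(r).
\]
Hence $x(w)=w+X(r,1/w)$, and this series converges for $|w|>4$.
For a polynomial $G$, changing variables gives
\[
 \frac1{2\pi\mathrm i}\oint G(x(w))\frac{\mathrm dw}w
 =\frac1{2\pi\mathrm i}\oint G(x)\Bigl(\frac{(1+r)/2}{x-1}+\frac{(1-r)/2}{x+1}\Bigr)\mathrm dx
 =\frac{1+r}2G(1)+\frac{1-r}2G(-1).
\]
The contour on the left can be moved to $|w|=R$, where the integral is the required expectation.
A general $G$ is a uniform limit of its Taylor polynomials on the disc $|x-r|\le R+1$, which contains both the curve and the points $\pm1$.
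\end{proof}

\subsection{Bound at High Temperature}

For weak interactions, $\|Wa\|_\infty$ is small for every choice of seeds, and truncation costs nothing.

\hightemp*

\begin{proof}
Take
\[
 \alpha=\frac1{300},\qquad U=\frac14,\qquad\eta=\frac1{16},\qquad\xi=66\alpha,\qquad S=2.
\]
Then $\Psi(U,\eta)=31/4$ and $\partial_u\Psi(U,\eta)=43$.
Both inequalities in~\eqref{eq:const} hold, since $(66+31/4)/300<1/4$ and $43/300<1$.
We have $R=32$ and $A=66$, so $\Gamma=1$.
Since $\alpha R\le\xi/2$, we have $\rho=0$.
Finally, $(R+1)\max|J_{uv}|\le33\alpha=\xi/2$.
Proposition~\ref{prop:main} gives the result.
\end{proof}

\subsection{Bound up to the Uniqueness Threshold}

Near the threshold, the seeds have amplitude $R$ much larger than $A$, so each degree in $a$ costs a constant factor in $\Gamma$.
When $\kappa_2$ is small, however, the seeds almost cancel in $Wa$, and a low degree suffices.

\threshold*

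\begin{proof}
Take $\alpha=1-\delta$.
Since $\partial_u\Psi(0,0)=1$, we can choose $U\in(0,1/4]$ with $\alpha\,\partial_u\Psi(U,0)<1$.
Convexity and $\Psi(0,0)=0$ give $\alpha\Psi(U,0)<U$.
By continuity, \eqref{eq:const} holds for all sufficiently small $\eta,\xi>0$.
Fix such values, which determine $R$ and $A$ in terms of $\delta$.

Let $S=\max\{2,(R/A)^{2/\gamma}\}$.
By~\eqref{eq:params}, $\Gamma=O((n/\eps)^{\gamma/2})$.
All constants so far depend only on $\delta$ and $\gamma$.
The assumption $\kappa_2\le c/\log(n/\eps)$ gives
\[
 \rho\le4D\,(n/\eps)^{-\xi^2/(4S^2R^2c)},\qquad \max_{u,v}|J_{uv}|\le\sqrt{\kappa_2}\le\sqrt{c/\log2}.
\]
Here $nD(D+\Gamma)/\eps=O((n/\eps)^5)$ and $n/\eps\ge2$.
So the hypotheses of Proposition~\ref{prop:main} hold once $c$ is sufficiently small in terms of $\delta$ and $\gamma$.
The running time is $\tO((n+m)\sqrt n\,\eps^{-1}(n/\eps)^{\gamma/2})$, and a further factor of $(n/\eps)^{\gamma/2}$ absorbs the logarithms.
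\end{proof}

\section*{AI Disclosure}
This note, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\section*{Acknowledgments}
The strategy of fixing the schedule and analyzing the whole estimator has a counterpart in~\cite{GLYYZ26}, whose authors attribute the whole-product analysis to Weiming Feng.

\begin{thebibliography}{99}\small
\bibitem{AFFGW25} K.~Anand, W.~Feng, G.~Freifeld, H.~Guo, and J.~Wang. Approximate counting for spin systems in sub-quadratic time. \emph{TheoretiCS}, 4, 2025.
\bibitem{BS83} W.~Baur and V.~Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.}, 22, 1983.
\bibitem{BKS07} C.~Bekas, E.~Kokiopoulou, and Y.~Saad. An estimator for the diagonal of a matrix. \emph{Appl. Numer. Math.}, 57, 2007.
\bibitem{CCLZ26} X.~Chen, Z.~Chen, K.~Liu, and X.~Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235, 2026.
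\bibitem{CDS11} A.~Cohen, R.~DeVore, and C.~Schwab. Analytic regularity and polynomial approximation of parametric and stochastic elliptic PDE's. \emph{Anal. Appl.}, 9, 2011.
\bibitem{CP76} R.~Cranley and T.~N.~L.~Patterson. Randomization of number theoretic methods for multiple integration. \emph{SIAM J. Numer. Anal.}, 13, 1976.
\bibitem{DGJ08} M.~Dyer, L.~A.~Goldberg, and M.~Jerrum. Dobrushin conditions and systematic scan. \emph{Combin. Probab. Comput.}, 17, 2008.
\bibitem{Fej33} L.~Fej\'er. Mechanische Quadraturen mit positiven Cotesschen Zahlen. \emph{Math. Z.}, 37, 1933.
\bibitem{FGYZ21} W.~Feng, H.~Guo, Y.~Yin, and C.~Zhang. Fast sampling and counting $k$-SAT solutions in the local lemma regime. \emph{J. ACM}, 68, 2021.
\bibitem{GM98} A.~Gelman and X.-L.~Meng. Simulating normalizing constants: from importance sampling to bridge sampling to path sampling. \emph{Statist. Sci.}, 13, 1998.
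\bibitem{GLYYZ26} H.~Guo, H.~Liu, X.~Yang, Y.~Yin, and Y.~Zhang. Optimal simulated annealing for partition function estimation. arXiv:2609.20337, 2026.
\bibitem{Hub15} M.~Huber. Approximation algorithms for the normalizing constant of Gibbs distributions. \emph{Ann. Appl. Probab.}, 25, 2015.
\bibitem{JVV86} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43, 1986.
\bibitem{Kol18} V.~Kolmogorov. A faster approximation algorithm for the Gibbs partition function. In \emph{COLT}, 2018.
\bibitem{KSS12} F.~Y.~Kuo, C.~Schwab, and I.~H.~Sloan. Quasi-Monte Carlo finite element methods for a class of elliptic partial differential equations with random coefficients. \emph{SIAM J. Numer. Anal.}, 50, 2012.
\bibitem{LPY25} Y.~P.~Liu, R.~Peng, and J.~Yang. Approximate spanning tree counting from uncorrelated edge sets. Preprint, 2025.
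\bibitem{OT05} A.~B.~Owen and S.~D.~Tribble. A quasi-Monte Carlo Metropolis algorithm. \emph{Proc. Natl. Acad. Sci. USA}, 102, 2005.
\bibitem{Ran95} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{SST14} A.~Sinclair, P.~Srivastava, and M.~Thurley. Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs. \emph{J. Stat. Phys.}, 155, 2014.
\bibitem{SR02} I.~H.~Sloan and A.~V.~Reztsov. Component-by-component construction of good lattice rules. \emph{Math. Comp.}, 71, 2002.
\bibitem{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.
\bibitem{SVV09} D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda. Adaptive simulated annealing: a near-optimal connection between sampling and counting. \emph{J. ACM}, 56, 2009.
\bibitem{Tre13} L.~N.~Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
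\bibitem{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.
\bibitem{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.
\end{thebibliography}

\end{document}
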